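\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rmod}[1]{{}_{#1}\mathcal{R}}
\newcommand{\Hmod}[1]{{}_{#1}\mathcal{H}}
\newcommand{\tens}[1]{\otimes^{\sigma h}_{#1}}
\newcommand{\CBs}[1]{CB^{\sigma}_{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the Morita theorem for dual operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dual operator algebra; Dual operator module; Morita equivalence;
Normal Haagerup tensor product}

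\begin{abstract}
We give a short proof of Kashyap's theorem that weak$^*$ Morita equivalence
of dual operator algebras amounts to equivalence of their categories of dual
operator modules. The proof includes the description of the equivalence
functors as normal Haagerup tensor products, and their restriction to Hilbert
modules and to modules over the maximal $W^*$-covers. The main step is an
explicit inverse for the canonical map
$F(M)\otimes^{\sigma h}_M V\to F(V)$. No use is made of $W^*$-dilations,
$W^*$-modules, linking algebras or the selfadjoint case of the theorem. The
argument also shows that the assumed weak$^*$-continuity of the functors on
morphism spaces is automatic.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Morita theory asks how much of an algebra can be recovered from its category
of modules. For rings the answer is classical: every equivalence of module
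categories is given by tensoring with an invertible bimodule. Rieffel
\cite{R} developed a Morita theory for $C^*$-algebras and $W^*$-algebras, and
Blecher, Muhly and Paulsen \cite{BMP} developed one for non-selfadjoint
operator algebras.

The version for dual operator algebras is due to Blecher and Kashyap
\cite{BK1}. They call $(M,N,X,Y)$ a {\em weak$^*$ Morita context} when $X$ is
a dual operator $M$-$N$-bimodule, $Y$ is a dual operator $N$-$M$-bimodule,
and
\[
X\tens{N}Y\cong M,\qquad Y\tens{M}X\cong N
\]
as dual operator bimodules. The algebras $M$ and $N$ are then {\em weak$^*$
Morita equivalent}, and $X$ and $Y$ are {\em weak$^*$ Morita equivalence
bimodules}. Such a context yields an equivalence between the categories of
dual operator modules \cite[Theorem 3.5]{BK1}. Kashyap \cite[Theorem 4.2]{K}
proved the converse, or `Morita II' theorem, which is stated in full as
Theorem \ref{main} below.

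Kashyap's proof, the only one we know of, follows Blecher's proof for norm
closed algebras \cite{DB4} and passes through the selfadjoint theory. Let $F$
be an equivalence functor, let $Y=F(M)$, and let $\cC$ be the maximal
$W^*$-cover of $M$. In \cite{K} a theory of $W^*$-dilations is developed, the
theorem is proved for $W^*$-algebras, and a linking algebra argument shows
that $F(\cC)$ is a $W^*$-equivalence bimodule. This bimodule is then
identified with the maximal dilation of $Y$. Only at that point is the
canonical map $\tau_V:Y\tens{M}V\to F(V)$ seen to be an isomorphism.

We invert $\tau_V$ directly. Let $G$ be the inverse functor, and put
$U=Y\tens{M}V$. Since $G(U)\cong\CBs{N}(Y,U)$, the formula
$v\mapsto(y\mapsto y\otimes v)$ defines a complete contraction $V\to G(U)$.
Applying $F$ gives a complete contraction $F(V)\to U$, and this is the
inverse of $\tau_V$. The assertions about $\cC$-modules then follow from the
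double commutant theorem.

Section 2 contains three lemmas on operator modules, and Section 3 treats the
easy implication. In Section 4 we state the theorem and invert $\tau_V$. We
also show there that equivalence functors are automatically
weak$^*$-continuous on morphism spaces, which is a hypothesis in \cite{K}.
Section 5 deals with the maximal $W^*$-covers and completes the proof.

Several of our ingredients come from earlier work. In pure algebra the
argument just sketched is the familiar combination of the Hom-tensor
adjunction with uniqueness of adjoint functors (cf.\ \cite[\S\S 20--22]{AF}).
That adjunction is problematic for the Haagerup tensor product, as is
discussed in the introduction of \cite{Cr}. Our point is that its unit is
always completely contractive, and that an equivalence supplies everything
else. The identification of $F(V)$ with a space of module maps, the map
$\tau_V$, and the intertwining relation in Lemma \ref{Z} all occur in
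\cite{DB3,DB4,K}. Lemmas \ref{amplify} and \ref{test} are variants of the
tools with which Blecher showed that Hilbert modules are preserved
\cite[Section 2]{DB3}. Lemma \ref{rigid} and the idea of its proof come from
\cite[Section 3]{Max} and \cite[Section 2]{K}. We prove all of these
statements here. There is also an Eilenberg--Watts theorem for functors
between categories of weak$^*$-rigged modules \cite[Theorem 3.3]{Rig}. Its
proof relies on the approximate factorizations which define those modules,
and a general dual operator module has none. The stronger relation of
$\Delta$-equivalence \cite{EP} will not be considered.

We follow the notation of \cite{K}, and refer to \cite{BLM} for operator
spaces. Throughout, $M$ and $N$ are unital dual operator algebras. A {\em
left dual operator $M$-module} is a dual operator space with a unital left
$M$-action that is completely contractive and separately $w^*$-continuous.
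Right modules and bimodules are defined likewise. Here a bilinear map $u$ is
called {\em completely contractive} if
\[
\Big\|\Big[\sum_k u(a_{ik},b_{kj})\Big]\Big\|\le\|[a_{ij}]\|\,\|[b_{ij}]\|
\]
for all square matrices of equal size. The left dual operator $M$-modules
form a category $\Rmod{M}$, whose morphism spaces
$\CBs{M}(V,W)\subset CB(V,W)$ consist of the $w^*$-continuous completely
bounded module maps. The word {\em isomorphism} is reserved for surjective
completely isometric morphisms.

Hilbert spaces always carry the column operator space structure
$H=B(\mathbb{C},H)$. The normal (that is, unital, $w^*$-continuous and
completely contractive) representations of $M$ then form a full subcategory
$\Hmod{M}$ of $\Rmod{M}$. We write $\cC=W^*_{\max}(M)$ and
$\cD=W^*_{\max}(N)$ for the maximal $W^*$-covers \cite{BSo}. Thus $M$ is a
$w^*$-closed unital subalgebra which generates $\cC$ as a $W^*$-algebra, and
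each normal representation of $M$ extends to a normal $*$-representation of
$\cC$.

We will use the following standard facts. The letters $E,E_1,E_2,E_3$ denote
operator spaces, and $H,K,L,L'$ denote Hilbert spaces.

\begin{enumerate}
\item[(A)] A bounded linear map between dual spaces is $w^*$-continuous if it
preserves $w^*$-limits of bounded nets. A $w^*$-continuous isometry is a
$w^*$-homeomorphism onto its range \cite[Theorem A.2.5]{BLM}. If $W$ is a
dual operator space then so is $CB(E,W)$, and for bounded nets its
$w^*$-convergence is pointwise $w^*$-convergence \cite[1.6.1]{BLM}.

\item[(B)] Exchanging the variables identifies $CB(E_1,CB(E_2,E_3))$ with
$CB(E_2,CB(E_1,E_3))$ completely isometrically. If $u:E_1\times E_2\to E_3$
is completely contractive, then so are the linear maps $a\mapsto u(a,\cdot)$
and $b\mapsto u(\cdot,b)$ \cite[Section 1.5]{BLM}. If moreover $E_3=B(L,H)$,
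then $u(a,b)=\Phi(a)\Psi(b)$ for some $L'$ and complete contractions
$\Phi:E_1\to B(L',H)$ and $\Psi:E_2\to B(L,L')$ \cite[Theorem 1.5.7]{BLM}.

\item[(C)] We have $CB(H,K)=B(H,K)$ completely isometrically
\cite[1.2.23]{BLM}. The evaluation map $CB(H,E)\times H\to E$ is completely
contractive, since the Haagerup and operator space projective tensor products
$E_1\otimes_h H$ and $E_1\widehat{\otimes}H$ coincide for every $E_1$
\cite[Proposition 1.5.14]{BLM}.

\item[(D)] Every $V\in\Rmod{M}$ is isomorphic to a $w^*$-closed $M$-submodule
of $B(L,H)$, for some $H\in\Hmod{M}$ and some $L$ \cite[Theorem 3.8.3]{BLM}.
For such a submodule and $\zeta\in L$, we write $e_\zeta:V\to H$ for the
morphism $v\mapsto v\zeta$.

\item[(E)] Let $Y$ be a right and $V$ a left dual operator $M$-module. The
canonical map from $Y\times V$ to the dual operator space $Y\tens{M}V$ is
$M$-balanced, completely contractive and separately $w^*$-continuous, and its
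range has $w^*$-dense span. Every bilinear map into a dual operator space
with the first three properties induces a $w^*$-continuous complete
contraction on $Y\tens{M}V$ \cite[Section 2]{EP}. This tensor product is
functorial and associative, takes dual operator bimodules to dual operator
bimodules, and satisfies $M\tens{M}V\cong V$, all via the obvious formulae on
elementary tensors \cite[Section 2]{BK1}.
\end{enumerate}

\section{Dual operator modules and generated $W^*$-algebras}

We start with the matrix estimate on which Section 4 depends.

\begin{lemma}\label{amplify}
If $u:E_1\times E_2\to E_3$ is completely contractive, then for every
operator space $E$ so are the bilinear maps
\begin{align*}
E_1\times CB(E,E_2)&\to CB(E,E_3), & (a,S)&\mapsto u(a,S(\cdot)),\\
CB(E,E_1)\times E_2&\to CB(E,E_3), & (S,b)&\mapsto u(S(\cdot),b).
\end{align*}
\end{lemma}

\begin{proof}
Let $a\in M_n(E_1)$ and $S\in M_n(CB(E,E_2))$, and let $x\in M_p(E)$ have
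norm at most $1$. Consider the matrix $[\sum_k u(a_{ik},S_{kj}(x_{rs}))]$,
with rows indexed by $(i,r)$ and columns by $(j,s)$. It is the product,
formed using $u$, of $a\otimes I_p$ and $[S_{kj}(x_{rs})]$. Its norm is
therefore at most $\|a\|\|S\|$. For the second map, use the product of
$[S_{ik}(x_{rs})]$ and $b\otimes I_p$.
\end{proof}

The next lemma says that the evaluation property in (C) singles out the
Hilbert modules.

\begin{lemma}\label{test}
Let $V\in\Rmod{M}$. If the evaluation map $\CBs{M}(V,H)\times V\to H$ is
completely contractive for every $H\in\Hmod{M}$, then $V\in\Hmod{M}$.
\end{lemma}

\begin{proof}
Write $V\subset B(L,H)$ as in (D). By (B) there are complete contractions
$\Psi:V\to L'=B(\mathbb{C},L')$ and $\Phi:\CBs{M}(V,H)\to B(L',H)$ with
$T(v)=\Phi(T)\Psi(v)$.

Let $\zeta_1,\dots,\zeta_p\in L$ be orthonormal, with span $L_0$. The row
$[e_{\zeta_1}\ \cdots\ e_{\zeta_p}]$ has norm at most $1$, since it is the
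map $v\mapsto v|_{L_0}$. Hence
$R=[\Phi(e_{\zeta_1})\ \cdots\ \Phi(e_{\zeta_p})]$ is a contraction, and
\[
v|_{L_0}=R\,(I_p\otimes\Psi(v)),\qquad v\in V.
\]
It follows that $\|[v_{ij}|_{L_0}]\|\le\|[\Psi(v_{ij})]\|$ for every matrix
over $V$. Taking the supremum over $L_0$ shows that $\Psi$ is a complete
isometry. So $V$ is a column Hilbert space, and by reflexivity its
$w^*$-topology is its weak topology. By (A), (B) and (C), the module action
gives a normal representation $M\to CB(V)=B(V)$.
\end{proof}

The last lemma allows $\Rmod{\cC}$ to be viewed as a subcategory of
$\Rmod{M}$.

\begin{lemma}\label{rigid}
Let $V,W\in\Rmod{\cC}$. Every isomorphism $T:V\to W$ of $M$-modules is a
$\cC$-module map. In particular, a dual operator $M$-module structure extends
to a dual operator $\cC$-module structure in at most one way.
\end{lemma}

\begin{proof}
We may assume that $V\neq0$. Define unital contractions
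$\alpha,\beta:\cC\to B(V)$ by $\alpha(c)v=cv$ and $\beta(c)v=T^{-1}(cTv)$. If
$f$ is a state of the Banach algebra $B(V)$, then $f\circ\alpha$ and
$f\circ\beta$ are states of $\cC$. They agree at each $m\in M$, and hence at
$m^*$. The states of a unital complex Banach algebra separate its points
\cite[\S 4]{BD}, so $\alpha(m^*)=\beta(m^*)$. Thus
\[
\{c\in\cC: T(cv)=cT(v)\text{ for all }v\in V\}
\]
is a $w^*$-closed subalgebra containing the elements of $M$ and their
adjoints. It therefore equals $\cC$.
\end{proof}

\section{The functors of a weak$^*$ Morita equivalence}

A functor is {\em completely contractive} if it is linear and completely
contractive on each morphism space.

\begin{definition}
An {\em equivalence pair} for $M$ and $N$ consists of completely contractive
functors $F:\Rmod{M}\to\Rmod{N}$ and $G:\Rmod{N}\to\Rmod{M}$ for which there
are natural isomorphisms $\varepsilon_V:GF(V)\to V$ and $\eta_U:FG(U)\to U$.
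\end{definition}

The following is essentially \cite[Theorem 3.5]{BK1}.

\begin{proposition}\label{easy}
If $(M,N,X,Y)$ is a weak$^*$ Morita context, then $Y\tens{M}-$ and
$X\tens{N}-$ form an equivalence pair.
\end{proposition}

\begin{proof}
These are functors by (E). Let $T=[T_{ij}]\in M_n(\CBs{M}(V,W))$ have norm at
most $1$, and consider the bilinear map
\[
Y\times V\to M_n(Y\tens{M}W),\qquad (y,v)\mapsto[y\otimes T_{ij}(v)].
\]
It is balanced and separately $w^*$-continuous. It is completely contractive
because it is the matrix product, formed using $\otimes$, of the complete
contractions $y\mapsto\operatorname{diag}(y,\dots,y)$ and $T:V\to M_n(W)$. By
(E), $\|[I_Y\otimes T_{ij}]\|\le1$. So $Y\tens{M}-$ is completely
contractive. Next, (E) gives isomorphisms
\[
X\tens{N}(Y\tens{M}V)\cong(X\tens{N}Y)\tens{M}V\cong M\tens{M}V\cong V,
\]
and their naturality in $V$ is clear on elementary tensors. The same
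arguments apply with $M$ and $N$ exchanged.
\end{proof}

\begin{remark}\label{op}
Let $E^{op}$ denote $E$ with the transposed matrix norms. The correspondence
$V\mapsto V^{op}$ matches right dual operator $M$-modules with left dual
operator $M^{op}$-modules, and $CB(V^{op},W^{op})=CB(V,W)^{op}$. Thus
completely contractive functors on right modules correspond to such functors
on left modules over the opposite algebras. By the universal property in (E),
the flip identifies $(X\tens{N}Y)^{op}$ with $Y^{op}\tens{N^{op}}X^{op}$.
Hence $M$ and $N$ are weak$^*$ Morita equivalent exactly when $M^{op}$ and
$N^{op}$ are.
\end{remark}

\section{The Main Theorem}

\begin{definition}[{\cite[Definition 4.1]{K}}]
The algebras $M$ and $N$ are {\em left dual operator Morita equivalent} if
they have an equivalence pair $(F,G)$ in which both functors are {\em
$w^*$-continuous on morphism spaces}. For $F$ this means that
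$F(T_t)\to F(T)$ weak$^*$ in $CB(F(V),F(W))$ whenever $T_t,T\in\CBs{M}(V,W)$
and $T_t\to T$ weak$^*$ in $CB(V,W)$. Using right modules instead gives {\em
right dual operator Morita equivalence}.
\end{definition}

Parts (1)--(3) of the next result contain \cite[Theorem 4.2]{K}, where (4) is
assumed.

\begin{theorem}\label{main}
For dual operator algebras $M$ and $N$, weak$^*$ Morita equivalence, left
dual operator Morita equivalence and right dual operator Morita equivalence
coincide. Moreover, let $(F,G)$ be any equivalence pair, and put $Y=F(M)$ and
$X=G(N)$. Then:
\begin{enumerate}
\item With their canonical right actions, $X$ and $Y$ are dual operator
bimodules, and $(M,N,X,Y)$ is a weak$^*$ Morita context.
\item There are natural isomorphisms $F(V)\cong Y\tens{M}V$ for
$V\in\Rmod{M}$ and $G(U)\cong X\tens{N}U$ for $U\in\Rmod{N}$. These are
completely isometric, $w^*$-homeomorphic module maps.
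\item $F$ and $G$ restrict to equivalences between $\Hmod{M}$ and $\Hmod{N}$,
between $\Hmod{\cC}$ and $\Hmod{\cD}$, and between $\Rmod{\cC}$ and
$\Rmod{\cD}$.
\item $F$ and $G$ are $w^*$-continuous on morphism spaces.
\end{enumerate}
\end{theorem}

For the rest of the paper we fix an equivalence pair $(F,G)$, with $Y=F(M)$
and $X=G(N)$. The hypotheses are symmetric, so each result proved for $F$
also holds for $G$.

For an element $v$ of a left module, let $r_v$ be the morphism $a\mapsto av$
from the algebra to the module. For $x\in X$, $y\in Y$, $V\in\Rmod{M}$ and
$U\in\Rmod{N}$, define
\begin{align*}
y\cdot v&=F(r_v)(y)\in F(V), &
\pair{x}{\xi}&=\varepsilon_V G(r_\xi)(x)\in V &&(v\in V,\ \xi\in F(V)),\\
x\cdot u&=G(r_u)(x)\in G(U), &
\pair{y}{\omega}&=\eta_U F(r_\omega)(y)\in U &&(u\in U,\ \omega\in G(U)).
\end{align*}
The canonical right actions in the theorem are $y\cdot m$ and $x\cdot n$, for
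$m\in M$ and $n\in N$.

\begin{lemma}\label{hom}
For $V,W\in\Rmod{M}$, the maps
\[
F:\CBs{M}(V,W)\to\CBs{N}(F(V),F(W)),\qquad \theta_V:F(V)\to\CBs{M}(X,V),
\]
where $\theta_V(\xi)=\pair{\cdot}{\xi}$, are surjective complete isometries.
For $T\in\CBs{M}(V,W)$ and $n\in N$ we have
\begin{equation}\label{rules}
\pair{x}{F(T)\xi}=T\pair{x}{\xi},\qquad
\pair{x}{y\cdot v}=\pair{x}{y}v,\qquad
\pair{x}{n\xi}=\pair{x\cdot n}{\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Both functors are completely contractive, and
$T=\varepsilon_W GF(T)\varepsilon_V^{-1}$. So $F$ is completely isometric on
morphism spaces, and likewise so is $G$. Given a morphism $S:F(V)\to F(W)$,
put $T=\varepsilon_W G(S)\varepsilon_V^{-1}$. Then $GF(T)=G(S)$, whence
$F(T)=S$.

The map $\xi\mapsto r_\xi$ is a complete contraction from $F(V)$ onto
$\CBs{N}(N,F(V))$, and its inverse is evaluation at $1$. Thus $\theta_V$ is
the composition of the surjective complete isometries
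\[
F(V)\to\CBs{N}(N,F(V))\xrightarrow{\ G\ }\CBs{M}(X,GF(V))\to\CBs{M}(X,V).
\]
The first identity in \eqref{rules} follows from $r_{F(T)\xi}=F(T)r_\xi$ and
the naturality of $\varepsilon$. The second is the case $T=r_v$ of the first.
The third follows from $r_{n\xi}=r_\xi r_n$.
\end{proof}

\begin{lemma}\label{hilbert}
If $H\in\Hmod{M}$, then $F(H)\in\Hmod{N}$.
\end{lemma}

\begin{proof}
Let $W\in\Rmod{M}$. Lemma \ref{hom} identifies the evaluation map
\[
\CBs{N}(F(H),F(W))\times F(H)\to F(W)
\]
with a restriction of the composition map $CB(H,W)\times CB(X,H)\to CB(X,W)$.
The latter is completely contractive by (C) and Lemma \ref{amplify}. Every
object of $\Rmod{N}$ is isomorphic to some $F(W)$, so Lemma \ref{test}
applies to $F(H)$.
\end{proof}

\begin{lemma}\label{normal}
The map $\theta_V:F(V)\to CB(X,V)$ is a $w^*$-homeomorphism onto its range.
Thus a bounded net $(\xi_t)$ in $F(V)$ converges weak$^*$ to $\xi$ if and
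only if $\pair{x}{\xi_t}\to\pair{x}{\xi}$ weak$^*$ for every $x\in X$.
Moreover, $F$ is $w^*$-continuous on morphism spaces.
\end{lemma}

\begin{proof}
Write $V\subset B(L,H)$ as in (D). For $x\in X$ and $\zeta\in L$,
\eqref{rules} gives
\[
\pair{x}{\xi}\zeta=\pair{x}{F(e_\zeta)\xi},\qquad \xi\in F(V).
\]
The map $F(e_\zeta):F(V)\to F(H)$ is $w^*$-continuous, being a morphism. So
is $\pair{x}{\cdot}:F(H)\to H$, since by Lemma \ref{hilbert} it is a bounded
map between Hilbert spaces. Hence if a bounded net $(\xi_t)$ converges
weak$^*$ to $\xi$, then $\pair{x}{\xi_t}\to\pair{x}{\xi}$ in the weak
operator topology, and therefore weak$^*$. The first two assertions now
follow from (A).

For the last assertion, define maps into $CB(F(V),CB(X,W))$ by
\[
\Lambda(T)(\xi)=T\circ\theta_V(\xi),\qquad \Theta(S)(\xi)=\theta_W(S\xi),
\]
for $T\in CB(V,W)$ and $S\in CB(F(V),F(W))$. Both maps preserve $w^*$-limits
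of bounded nets, so they are $w^*$-continuous. As $\Theta$ is an isometry, it
is a $w^*$-homeomorphism onto its range. By \eqref{rules},
$F(T)=\Theta^{-1}\Lambda(T)$ for every morphism $T$.
\end{proof}

We come to the main step.

\begin{theorem}\label{tensor}
The module $Y$ is a dual operator $N$-$M$-bimodule. For $V\in\Rmod{M}$, the
formula $\tau_V(y\otimes v)=y\cdot v$ defines an isomorphism
$\tau_V:Y\tens{M}V\to F(V)$ in $\Rmod{N}$, natural in $V$.
\end{theorem}

\begin{proof}
By \eqref{rules}, $\theta_M$ and $\theta_V$ turn the bilinear map
$(y,v)\mapsto y\cdot v$ into
\[
\CBs{M}(X,M)\times V\to\CBs{M}(X,V),\qquad (S,v)\mapsto S(\cdot)v.
\]
So it is completely contractive by Lemma \ref{amplify}, and $w^*$-continuous
in $v$ by Lemma \ref{normal}. It is $w^*$-continuous and $N$-linear in $y$,
because $F(r_v)$ is a morphism. Also $y\cdot1=y$, and
$(y\cdot m)\cdot v=y\cdot(mv)$ since $r_vr_m=r_{mv}$. Taking $V=M$, we see
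that $Y$ is a dual operator $N$-$M$-bimodule. For general $V$, (E) now shows
that $\tau_V$ is a well defined completely contractive morphism. It is
natural in $V$ because $F(T)(y\cdot v)=y\cdot Tv$.

To construct the inverse, put $U=Y\tens{M}V\in\Rmod{N}$. For each $v\in V$,
the map $y\mapsto y\otimes v$ belongs to $\CBs{N}(Y,U)$. By Lemma \ref{hom}
for $G$, there is a unique $j(v)\in G(U)$ such that
\[
\pair{y}{j(v)}=y\otimes v,\qquad y\in Y.
\]
The map $j:V\to G(U)$ is completely contractive by (B) and Lemma \ref{hom},
and $w^*$-continuous by Lemma \ref{normal}. It is $M$-linear, since the third
identity of \eqref{rules} for $G$ gives
\[
\pair{y}{m\,j(v)}=\pair{y\cdot m}{j(v)}=(y\cdot m)\otimes v
=y\otimes mv=\pair{y}{j(mv)}.
\]
We may therefore apply $F$, and obtain a completely contractive morphism
\[
\rho=\eta_U F(j):F(V)\to U.
\]
Since $jr_v=r_{j(v)}$, we have
\[
\rho(y\cdot v)=\eta_U F(r_{j(v)})(y)=\pair{y}{j(v)}=y\otimes v.
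\]
Thus $\rho\tau_V=I_U$, by the $w^*$-density of the span of the elementary
tensors. On the other hand, Lemma \ref{hom} gives $\tau_V\rho=F(S)$ for some
morphism $S:V\to V$. The last display shows that $F(S)F(r_v)=F(r_v)$, and so
$Sr_v=r_v$, for all $v\in V$. Hence $S=I_V$ and $\tau_V\rho=I_{F(V)}$.
\end{proof}

\begin{corollary}\label{context}
$(M,N,X,Y)$ is a weak$^*$ Morita context.
\end{corollary}

\begin{proof}
Theorem \ref{tensor} for $G$, followed by $\varepsilon_M$, gives an
isomorphism of left modules
\[
X\tens{N}Y\cong G(Y)=GF(M)\cong M.
\]
It takes $x\otimes y$ to $\varepsilon_MG(r_y)(x)=\pair{x}{y}$. It is also
right $M$-linear, because $\pair{x}{y\cdot m}=\pair{x}{y}m$ by \eqref{rules}.
By symmetry, $Y\tens{M}X\cong N$ as dual operator $N$-bimodules.
\end{proof}

\section{$W^*$-restrictability}

It remains to see that $F$ takes $\cC$-modules to $\cD$-modules. Represent
$\cC$ as a von Neumann algebra on a Hilbert space $H$, and put $K=F(H)$. By
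Lemma \ref{hilbert} and the universal property of $\cD$, the action of $N$ on
$K$ extends to a normal $*$-representation of $\cD$. Each unitary $u$ in the
commutant $\cC'$ is an isomorphism of the $M$-module $H$. Hence $F(u)$ is an
isomorphism of the $N$-module $K$, and it commutes with $\cD$ by Lemma
\ref{rigid}. Therefore
\[
Z=\{z\in B(H,K): zu=F(u)z\text{ for all unitaries }u\in\cC'\}
\]
is a $w^*$-closed $\cD$-$\cC$-subbimodule of $B(H,K)$.

\begin{lemma}\label{Z}
$Y\tens{M}\cC\cong Z$ as dual operator $N$-$\cC$-bimodules.
\end{lemma}

\begin{proof}
Using $\theta_H$, (B) and (C), we obtain a complete isometry
\[
B(H,K)=CB(H,K)\to CB(H,CB(X,H))\cong CB(X,B(H)).
\]
It takes $z$ to the map $\hat z$ given by $\hat z(x)\zeta=\pair{x}{z\zeta}$.
Its range consists of those $S$ for which $x\mapsto S(x)\zeta$ lies in
$\CBs{M}(X,H)$ for every $\zeta\in H$. By (A), this range is
$\CBs{M}(X,B(H))$.

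For a unitary $u\in\cC'$ we have $\widehat{zu}(x)=\hat z(x)u$, while
$\widehat{F(u)z}(x)=u\hat z(x)$ by \eqref{rules}. So $z\in Z$ if and only if
$\hat z$ takes its values in $\cC''=\cC$. Thus there is a surjective complete
isometry $\phi:F(\cC)\to Z$ determined by
$\widehat{\phi(\xi)}=\theta_{\cC}(\xi)$.

Since $\pair{x}{\xi}\zeta=\pair{x}{F(e_\zeta)\xi}$, where $e_\zeta:\cC\to H$
is as in (D), this map is given by
\[
\phi(\xi)\zeta=F(e_\zeta)\xi,\qquad \xi\in F(\cC),\ \zeta\in H.
\]
Hence $\phi$ is $N$-linear, and it is $w^*$-continuous by (A). Finally,
$e_\zeta r_c=r_{c\zeta}$ gives $\phi(y\cdot c)\zeta=y\cdot(c\zeta)$ for
$c\in\cC$. So the isomorphism $\phi\tau_{\cC}:Y\tens{M}\cC\to Z$ is also
right $\cC$-linear.
\end{proof}

\begin{corollary}\label{restrict}
$F$ and $G$ restrict to an equivalence between $\Rmod{\cC}$ and $\Rmod{\cD}$.
\end{corollary}

\begin{proof}
Let $V\in\Rmod{\cC}$. Theorem \ref{tensor}, (E) and Lemma \ref{Z} give
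isomorphisms of $N$-modules
\[
F(V)\cong Y\tens{M}(\cC\tens{\cC}V)\cong(Y\tens{M}\cC)\tens{\cC}V
\cong Z\tens{\cC}V.
\]
The last space is a dual operator $\cD$-module, and hence so is $F(V)$. These
isomorphisms take $y\cdot v$ to $\phi(y\cdot1_{\cC})\otimes v$. So if $T$ is
a morphism in $\Rmod{\cC}$, they turn $F(T)$ into $I_Z\otimes T$, which is
$\cD$-linear. Thus $F$ maps $\Rmod{\cC}$ into $\Rmod{\cD}$, and by symmetry
$G$ maps $\Rmod{\cD}$ into $\Rmod{\cC}$. By Lemma \ref{rigid},
$\varepsilon_V$ is $\cC$-linear for $V\in\Rmod{\cC}$, and $\eta_U$ is
$\cD$-linear for $U\in\Rmod{\cD}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1), (2) and (4) are Corollary \ref{context}, Theorem \ref{tensor} and
Lemma \ref{normal}. Part (3) follows from Lemma \ref{hilbert} and Corollary
\ref{restrict}, since over each of the four algebras the Hilbert modules form
a full subcategory of the dual operator modules.

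By (1), left dual operator Morita equivalence implies weak$^*$ Morita
equivalence. The converse follows from Proposition \ref{easy} and (4).
Applying this to $M^{op}$ and $N^{op}$, and using Remark \ref{op}, we obtain
the same statement for right dual operator Morita equivalence.
\end{proof}

\end{document}
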